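\documentclass[12pt,a4paper]{amsart}

\title[Parabolic Normalizers without Tables]{Parabolic Normalizers in Finite Coxeter Groups without Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\let\emptyset\varnothing
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cE}{\mathbf{E}}
\newcommand{\cF}{\mathbf{F}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cc}[1]{{#1}^{\dagger}}
\newcommand{\ccc}[1]{{#1}^{\dagger\dagger}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\size}[1]{\lvert #1 \rvert}
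\newcommand{\Span}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
  Douglass, Pfeiffer and R\"ohrle have shown that the normalizer of a
  parabolic subgroup $P$ of an irreducible finite Coxeter group $W$
  decomposes as
  \begin{align*}
    N_W(P) = (P \times Q) \rtimes ((A \times B) \rtimes C)\text,
  \end{align*}
  where $C$ has order at most $2$ and is trivial apart from certain cases
  in types $\cD_n$, $\cE_7$ and $\cE_8$.  Their argument determines the
  factors for every conjugacy class of parabolic subgroups.  We give a
  short proof that needs no generators for the factors, no list of
  classes and no computer.  It rests on a membership criterion for
  $PQAB$, which reduces the classical types to a count of signs, and the
  exceptional types to two configurations of roots in $\cE_8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $W$ be a finite group generated by reflections of a Euclidean space
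$V$, with root system $\Phi$.  For $G \leq W$ and $E \subseteq V$, write
$Z_G(E)$ for the group of all elements of $G$ that fix $E$; here and
below, to \emph{fix} a set means to fix it pointwise.  The groups $Z_W(E)$
are the \emph{parabolic subgroups} of $W$.  Let $P$ be one of them, with
fixed point space $X$ and normalizer $N = N_W(P)$.  The \emph{orthogonal
complement} of $P$ is $Q = \cc{P} = Z_W(X^{\perp})$.  If $Y$ is the fixed
point space of $Q$, then $Y^{\perp}$ is the span of the roots that lie in
$X$, and $N$ preserves the orthogonal decomposition
\begin{align}\label{eq:three}
  V = X^{\perp} \oplus U \oplus Y^{\perp}\text,
  \qquad \text{where } U = X \cap Y\text.
\end{align}
The question behind this paper is whether $N$ acts on the two summands of
$X = U \oplus Y^{\perp}$ independently.  A small example shows how this can
fail.

\begin{example}\label{ex:d5}
  Let $W$ be of type $\cD_5$, acting on $\R^5$ by signed permutations with
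  an even number of sign changes, and let $P = \Sym_3$ permute
  $e_1, e_2, e_3$.  Then $X = \Span{f, e_4, e_5}$ for
  $f = e_1 + e_2 + e_3$.  The roots in $X$ are $\pm e_4 \pm e_5$, so
  $Y^{\perp} = \Span{e_4, e_5}$ and $U = \Span{f}$.  The element
  $t = \mathrm{diag}(-1,-1,-1,-1,1)$ of $N$ acts as a reflection on both
  $U$ and $Y^{\perp}$.  No element of $W$ fixes $U$ and agrees with $t$ on
  $Y^{\perp}$, since it would change exactly one sign.
\end{example}

The groups $N$ were determined by Howlett~\cite{Howlett80}, and Brink and
Howlett~\cite{BrHo1999} went on to treat arbitrary Coxeter groups.
Serre~\cite{Serre2023} studied involution centralizers, which are groups of
this kind, through their actions on $X$ and $X^{\perp}$.  Taking up this
idea, Douglass, Pfeiffer and R\"ohrle~\cite{DPR}
introduced~\eqref{eq:three} and obtained the decomposition
\begin{align}\label{eq:decompose}
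  N = (P \times Q) \rtimes ((A \times B) \rtimes C)\text.
\end{align}
Our purpose is a simpler proof of their main
result~\cite[Theorems~1.2 and~1.3]{DPR}.  Its statement involves Howlett
complements (Section~\ref{sec:complements}), the \emph{orthogonal closure}
$\ccc{P} = Z_W(Y^{\perp})$ of $P$, and the \emph{parabolic closure}
$\overline{PQ} = Z_W(U)$ of $PQ$.

\begin{theorem}[Douglass--Pfeiffer--R\"ohrle]\label{thm:main}
  Suppose that $W$ is irreducible.  Denote by $A$ the Howlett complement of
  $P$ in $\ccc{P}$, and by $B$ that of $PQ$ in $N \cap \overline{PQ}$.
  \begin{enumerate}
  \item[(i)] There is a subgroup $C$ of order at most $2$ for
    which~\eqref{eq:decompose} holds.  In particular, $K = PQAB$ is normal
    in $N$, with complement $C$.
  \item[(ii)] $P$ fixes $U \oplus Y^{\perp}$, and $Q$ fixes
    $X^{\perp} \oplus U$.  The group $A$ fixes $Y^{\perp}$, the group $B$
    fixes $U$, and each is faithful on both of the other summands
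    in~\eqref{eq:three}.  The group $C$ is faithful on all three summands.
    Each of $A$, $B$, $C$ acts on $P$ and $Q$ by graph automorphisms.
  \item[(iii)] $C \neq 1$ if and only if one of the following holds.
    \begin{enumerate}
    \item[(a)] $W$ has type $\cD_n$, and $P$ is conjugate to a Young
      subgroup $\prod_j \Sym_{k_j+1}$ of $\Sym_n \leq W$, where all
      $k_j \geq 1$, some $k_j$ is even, and $\sum_j (k_j+1) \leq n-2$.
    \item[(b)] $(W, P)$ has type $(\cE_7, \cA_2\cA_1)$, $(\cE_7, \cA_4)$
      or $(\cE_8, \cA_4\cA_1)$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{pro:AB}, we have $N = (P \times Q) \rtimes D$ for a
  group $D$ of graph automorphisms with normal subgroup $A \times B$, and
  $P$, $Q$, $A$, $B$ act as stated.  Outside (a) and (b),
  Propositions~\ref{pro:classical} and~\ref{pro:exceptional} give $N = K$,
  and we take $C = 1$.  In cases (a) and (b),
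  Propositions~\ref{pro:classical} and~\ref{pro:converse} show that $K$ has
  index $2$ and that $N \setminus K$ contains an involution.  The image of
  this involution under the projection $N \to D$ is an involution outside
  $AB$, and we let it generate $C$.  It acts non-trivially on all three
  summands by Lemma~\ref{la:criterion}(ii).
\end{proof}

\subsection*{The List of Exceptions.}
In~\cite{DPR} the exceptions in type $\cE_7$ are described by the numerical
condition in (a), with $n = 7$.  This condition also admits $P$ of type
$\cA_2$, where in fact $C = 1$.  So the assertion
in~\cite[Theorem~1.3(ii)]{DPR} that $\size{C} = 2$ in every listed case has
to be read without that pair.  The list (b) agrees with the one in the
proof of~\cite[Proposition~7.5]{DPR}.

\subsection*{Earlier Arguments.}
The substance of the theorem lies in the statements about~$C$.
In~\cite{DPR} they are derived from explicit generators for five families
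of classical normalizers, and from tables covering the dihedral groups and
all $118$ classes of parabolic subgroups of the other exceptional groups.
We replace all of this by Lemma~\ref{la:criterion} and
Sections~\ref{sec:classical} and~\ref{sec:exceptional}.  We use the
classification of finite Coxeter groups and the standard facts listed in
Sections~\ref{sec:facts} and~\ref{sec:model}, but no earlier determination
of normalizers.

Several ingredients are not new.  Proposition~\ref{pro:AB} is the formal
part of~\cite[Sections~4--6]{DPR}, reproved here in a few lines.  It rests
on a lemma of Howlett~\cite{Howlett80}, and the description of $N/PQ$ by
graph automorphisms goes back to Carter~\cite[Proposition~28]{Carter72}.
Correcting a sign at a coordinate that vanishes on $X$ is a familiar
device, used in~\cite[Section~7]{DPR} and, for quaternionic groups, by
R\"ohrle and Schmitt~\cite[Section~3]{RoSc26}.  The method of passing
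repeatedly to orthogonal subsystems can be found in
Oshima~\cite{Oshima06} and in~\cite[Section~3]{Serre2023}.

\subsection*{Overview.}
Section~\ref{sec:howlett} sets up the groups $A$ and $B$ and proves the
membership criterion for $K$.  The criterion is applied to the classical
types in Section~\ref{sec:classical}, and to the exceptional types in
Section~\ref{sec:exceptional}.  Section~\ref{sec:observations} records two
by-products.

\section{Howlett Complements and a Criterion}
\label{sec:howlett}

In this section $W$ need not be irreducible.  We identify $K$ as the
product of the kernels of $N$ on $Y^{\perp}$ and on $U$
(Proposition~\ref{pro:AB}), and draw the consequences on which the rest of
the paper depends (Lemma~\ref{la:criterion}).

\subsection{Standard Facts.}\label{sec:facts}
We use the following from~\cite[Chapter~1]{Humphreys90}.  The group
$Z_W(E)$ is generated by the reflections in the roots orthogonal to $E$,
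and it is conjugate to a subgroup generated by simple reflections.  A
finite reflection group permutes its positive systems simply transitively.

Thus $P = Z_W(X)$ has the root system $\Phi_P = \Phi \cap X^{\perp}$, which
spans $X^{\perp}$, and $Q$ has the root system $\Phi_Q = \Phi \cap X$,
which spans $Y^{\perp}$.  The normalizer $N$ is the setwise stabilizer of
$X$, and $PQ = P \times Q$ is a normal reflection subgroup of $N$ with root
system $\Phi_P \cup \Phi_Q$.

\subsection{Complements.}\label{sec:complements}
Choose a positive system $\Phi^+$.  Let $R \leq G \leq W$, where $R$ is a
reflection subgroup with root system $\Phi_R$.  The group $N_G(R)$ permutes
the positive systems of $\Phi_R$, and $R$ does so simply transitively.
Hence $N_G(R) = R \rtimes H$, where $H$ is the setwise stabilizer of
$\Phi_R^+ = \Phi_R \cap \Phi^+$ in $N_G(R)$.  This is Howlett's Lemma, and
$H$ is the \emph{Howlett complement} of $R$ in $G$.

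Let $D$ be the Howlett complement of $PQ$ in $N$, and define $A$, $B$ and
$K$ as in Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:AB}
  We have $N = (P \times Q) \rtimes D$.  The group $D$ permutes the simple
  roots of $P$ and those of $Q$, and it is faithful on $X$ and on
  $X^{\perp}$.  Moreover,
  \begin{align*}
    A = Z_D(Y^{\perp})\text, \qquad B = Z_D(U)\text, \qquad
    K = Z_N(Y^{\perp})\, Z_N(U)\text.
  \end{align*}
  The product $AB = A \times B$ is normal in $D$, with $A$ faithful on $U$
  and $B$ faithful on~$Y^{\perp}$.
\end{proposition}

\begin{proof}
  The first claim is Howlett's Lemma.  As $N$ preserves $\Phi_P$ and
  $\Phi_Q$, the group $D$ consists of the elements of $N$ that preserve
  both $\Phi_P^+$ and $\Phi_Q^+$.  Its kernels on $X$ and $X^{\perp}$ are
  $D \cap P = 1$ and $D \cap Q = 1$.  By definition,
  $B = D \cap \overline{PQ} = Z_D(U)$.  Likewise $A = Z_D(Y^{\perp})$,
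  since an element that fixes $Y^{\perp}$ automatically preserves
  $\Phi_Q^+$.  So $A$ and $B$ are normal in $D$.  Their intersection is the
  kernel of $A$ on $U$, and also that of $B$ on $Y^{\perp}$, and it equals
  $Z_D(X) = 1$.  Finally, Howlett's Lemma gives $Z_N(Y^{\perp}) = PA$ and
  $Z_N(U) = PQB$.
\end{proof}

In particular, $K$ does not depend on $\Phi^+$, so we are free to replace
$P$ by a conjugate.  None of the groups above changes when a trivial
summand is added to $V$.

\begin{lemma}\label{la:criterion}
  The subgroup $K$ has the following properties.
  \begin{enumerate}
  \item[(i)] An element $w \in N$ lies in $K$ if and only if some $b \in W$
    fixes $U$ and agrees with $w$ on $Y^{\perp}$.
  \item[(ii)] Every element of $D \setminus AB$ acts non-trivially on each
    of $X^{\perp}$, $U$ and $Y^{\perp}$.  Hence, if $N \neq K$, then
    $U \neq 0$ and both $P$ and $Q$ have rank at least~$2$.
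  \item[(iii)] If $\dim U = 1$, and some $a \in W$ fixes $Y^{\perp}$ and
    acts as $-1$ on $U$, then $N = K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Such an element $b$ preserves $X = U \oplus Y^{\perp}$.  So
  $b \in Z_N(U)$ and $wb^{-1} \in Z_N(Y^{\perp})$, whence $w \in K$.
  Conversely, if $w = ab$ with $a \in Z_N(Y^{\perp})$ and $b \in Z_N(U)$,
  then $b$ is as required.

  (ii) The kernels of $D$ on the three summands are $1$, $B$ and $A$.  If
  $N \neq K$, then $D \setminus AB$ is not empty, and its elements permute
  the simple roots of $P$, and those of $Q$, non-trivially.

  (iii) Here $a \in Z_N(Y^{\perp}) \leq K$, and for each $w \in N$, one of
  $w$ and $wa$ lies in $Z_N(U) \leq K$.
\end{proof}

\section{Signed Permutations}
\label{sec:classical}

Here $W$ has type $\cA_{n-1}$, $\cB_n$ or $\cD_n$, and acts on $V = \R^n$
by signed permutations in the usual way.  We look for the element $b$ of
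Lemma~\ref{la:criterion}(i) by restricting $w$ to a suitable set of
coordinates.

\subsection{Blocks.}\label{sec:blocks}
Let $X \leq \R^n$ be defined by equations of the form $x_i = \pm x_j$ and
$x_i = 0$.  Denote by $I_0$ the set of all $i$ such that $x_i$ vanishes on
$X$.  The other indices fall into \emph{blocks}, where $i$ and $j$ are in
the same block if $x_i = \pm x_j$ on $X$.  Then $X$ has an orthogonal basis
with one vector $f_I = \sum_{i \in I} \pm e_i$ for each block $I$, and a
signed permutation that preserves $X$ permutes the vectors $\pm f_I$.  We
call a block of size $1$ a \emph{singleton}.  A vector $\pm e_i$ or
$\pm e_i \pm e_j$ lies in $X$ precisely if it is supported on singletons,
or equals $\pm f_I$ for a block $I$ of size $2$.

\begin{proposition}\label{pro:classical}
  If $W$ is of classical type, then $N = K$ except in case~\textup{(a)} of
  Theorem~\ref{thm:main}.  In that case $K$ has index $2$, and
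  $N \setminus K$ contains an involution.
\end{proposition}

\begin{proof}
  Let $T$ be the union of the supports of the roots of $Q$.  Then $N$
  preserves the subspace $\R^T = \Span{e_i \mid i \in T}$, which contains
  $Y^{\perp}$.  For $w \in N$, let $w_T$ be the signed permutation that
  agrees with $w$ on $\R^T$ and fixes $e_i$ for $i \notin T$.

  We claim that $w_T$ fixes $U$.  In type $\cA_{n-1}$, the group $Q$ is the
  symmetric group on $T$, so that $w_T \in Q$.  In types $\cB_n$ and
  $\cD_n$, the set $T$ is the union of the blocks of size at most $2$,
  except that in type $\cD_n$ a singleton is left out if it is the only
  one.  The $f_I$ with $I \subseteq T$ span $Y^{\perp}$, and so the other
  $f_I$ span $U$.  This proves the claim.

  By Lemma~\ref{la:criterion}(i), we have $w \in K$ whenever $w_T \in W$.
  This settles types $\cA_{n-1}$ and $\cB_n$.  In type $\cD_n$ it shows
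  that $K$ has index at most $2$, since $w \mapsto w_T$ is a homomorphism
  into $W(\cB_n)$.

  Suppose that $W$ has type $\cD_n$ and that $w \in N \setminus K$, so that
  $w_T \notin W$.  Then $I_0 = \emptyset$, for otherwise the product of
  $w_T$ with the sign change at an index in $I_0$ could serve as $b$.
  After replacing some $e_i$ by $-e_i$, we have $f_I = \sum_{i \in I} e_i$
  for all $I$, and $P$ is a Young subgroup.  Now $w$ changes all or none of
  the signs in each block.  It changes an odd number of signs in $T$, and
  hence an odd number outside $T$.  So there is a block of odd size inside
  $T$, and another one outside $T$.  The first is a singleton.  Therefore
  there are at least two singletons, all of them in $T$, and the second
  block has size at least $3$.  This is case (a), as the change of basis
  can be made to lie in $W$ by adjusting its sign at a singleton.

  Conversely, let $P$ be a Young subgroup as in (a).  Let $t \in N$ be the
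  involution that changes the signs on one singleton and on one block of
  odd size at least $3$.  A signed permutation that fixes $U$ and agrees
  with $t$ on $Y^{\perp}$ negates $f_I$ for that singleton and fixes every
  other $f_I$.  It thus changes exactly one sign and is not in $W$.  By
  Lemma~\ref{la:criterion}(i), $t \notin K$.
\end{proof}

\section{Exceptional Types}
\label{sec:exceptional}

From now on $V$ is spanned by $\Phi$.  We show that $N \neq K$ leads to one
of the three pairs in case (b) of Theorem~\ref{thm:main}
(Proposition~\ref{pro:exceptional}), and then that these pairs are indeed
exceptions (Proposition~\ref{pro:converse}).

\subsection{Type $\cE$.}\label{sec:model}
The following facts can be read from~\cite[Chapter~VI and
Planches]{Bourbaki68}.  The root system $\Phi_8 \subset \R^8$ of type
$\cE_8$, with Weyl group $W_8$, consists of the vectors $\pm e_i \pm e_j$
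and the vectors $\frac12 \sum_i \pm e_i$ with an even number of minus
signs.  For $n = 6, 7, 8$, let
\begin{align*}
  \Psi = \{e_i - e_j \mid n \leq i, j \leq 8,\ i \neq j\}\text, \qquad
  V = \{x \in \R^8 \mid x_n = \dots = x_8\}\text.
\end{align*}
Then $\Psi$ has type $\cA_{8-n}$, and $\Phi = \Phi_8 \cap V$ has type
$\cE_n$, with Weyl group $W = Z_{W_8}(\Psi)$.  Note that $X$ is the
subspace of $\R^8$ orthogonal to $\Psi \cup \Phi_P$, and that
$\Phi_Q = \Phi_8 \cap X$.  The symbols $X^{\perp}$ and $Y^{\perp}$ still
denote subspaces of $V$.

An irreducible simply laced Weyl group is transitive on its roots.  The
roots of $\Phi$ orthogonal to a given root form an irreducible system, of
type $\cA_5$, $\cD_6$ or $\cE_7$.  Hence $W$ is transitive on pairs of
orthogonal roots.

If $w_0$ is the longest element, then $-w_0$ is the identity in types
$\cA_1$, $\cE_7$ and $\cE_8$, and it is the unique non-trivial graph
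automorphism in types $\cA_k$ ($k \geq 2$), $\cD_5$ and $\cE_6$.  In
particular, two sets of nodes exchanged by the symmetry of a subdiagram of
one of the latter types generate conjugate subgroups.

\begin{lemma}\label{la:minus}
  Suppose that $P$ has type $\cA_2\cA_1$, $\cA_4$ or $\cA_4\cA_1$, that $Q$
  has type $\cA_2$ or $\cA_3$, and that $\dim U = 1$.  If $-1 \notin W$,
  then $N = K$.  If $-1 \in W$, then $\size{D} = 2$ and $A = B = 1$.
\end{lemma}

\begin{proof}
  Let $c = -w_P w_Q$, where $w_P$ and $w_Q$ are the longest elements of $P$
  and $Q$.  Then $c$ induces the only non-trivial graph automorphism of
  $P$, the only one of $Q$, and $-1$ on $U$.  By
  Lemma~\ref{la:criterion}(ii), $D \setminus AB \subseteq \{c\}$.  If
  $-1 \notin W$, then $c \notin W$, and so $D = AB$.  If $-1 \in W$, then
  $c \in D$, and $D = \{1, c\}$ because $D$ is faithful on $X^{\perp}$.  As
  $c$ fixes neither $Y^{\perp}$ nor $U$, we get $A = B = 1$.
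\end{proof}

\begin{proposition}\label{pro:exceptional}
  If $W$ is of exceptional type and $N \neq K$, then $(W, P)$ has type
  $(\cE_7, \cA_2\cA_1)$, $(\cE_7, \cA_4)$ or $(\cE_8, \cA_4\cA_1)$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{la:criterion}(ii), we have $U \neq 0$ and
  $\dim V \geq 2 + 1 + 2$.  This excludes $\cF_4$, $\cH_3$, $\cH_4$ and
  $\cI_2(m)$, so $W$ has type $\cE_n$.  Since $Q$ is simply laced of rank
  at least $2$, it either has two orthogonal roots or is of type $\cA_2$.

  \medskip
  \emph{Case 1: $Q$ has two orthogonal roots.}
  We may assume that they are $e_1 + e_2$ and $e_1 - e_2$.  Then all roots
  in $\Psi \cup \Phi_P$ have the form $\pm e_i \pm e_j$ with
  $3 \leq i < j \leq 8$.  So Section~\ref{sec:blocks} applies to
  $X \leq \R^8$, and $\{1\}$ and $\{2\}$ are singletons.

  Suppose that $I_0 = \emptyset$.  For any signs $\varepsilon_I$, one of
  the two vectors
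  $\frac12(\pm e_1 + \sum_{I \neq \{1\}} \varepsilon_I f_I)$ is then a root
  in $X$.  Together with $e_1 \pm e_2$ these roots span $X$, contrary to
  $U \neq 0$.  Thus $I_0 \neq \emptyset$.  In fact $\size{I_0} \geq 2$,
  since every equation defining $X$ links two coordinates.

  It follows that all roots in $X$ have the form $\pm e_i \pm e_j$, and
  hence that $U$ is spanned by the $f_I$ with $\size{I} \geq 3$.  At most
  four indices lie outside $\{1, 2\} \cup I_0$.  So there is exactly one
  such block $I$, it has size $3$ or $4$, and all other blocks are
  singletons.  Therefore $\dim U = 1$, and $\Phi_Q$ is the root system of
  type $\cD_2$ or $\cD_3$ on the set $T$ of singleton indices.  The
  automorphism groups of these two systems have orders $8$ and $48$, so
  they consist of the signed permutations of $T$.

  Suppose that $e_i \in V$ for some $i \in I_0$.  Then $W$ contains the
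  Weyl group of type $\cD$ on the coordinates $T \cup \{i\}$.  This group
  fixes $U$, and each signed permutation of $T$ is the restriction of one
  of its elements.  So $N = K$ by Lemma~\ref{la:criterion}(i), a
  contradiction.

  Hence $e_i \notin V$ for all $i \in I_0$, which excludes $n = 8$.  It
  also excludes $n = 6$: there a root $\pm e_i \pm e_j$ of $P$ has
  $i, j \leq 5$, so that $e_6 + e_7 + e_8 \in X$ and
  $I_0 \subseteq \{3, 4, 5\}$.  Thus $n = 7$ and $I_0 = \{7, 8\}$.  If
  $\size{I} = 4$, then the sign change on $I = \{3,4,5,6\}$ lies in $W$,
  and $N = K$ by Lemma~\ref{la:criterion}(iii).  So $\size{I} = 3$.  Now
  $\Phi_P$ consists of $\pm(e_7 + e_8)$ and a system of type $\cA_2$ on
  $I$, and $(W, P)$ has type $(\cE_7, \cA_2\cA_1)$.

  \medskip
  \emph{Case 2: $Q$ has type $\cA_2$.}
  Here we drop the coordinates, and move $\Psi$, $V$, $W$ and $P$
  simultaneously by elements of $W_8$.  Number the simple roots
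  $\alpha_1, \dots, \alpha_8$ of $\Phi_8$, with reflections
  $s_1, \dots, s_8$, so that $1, 3, 4, 5, 6, 7, 8$ is a path in the diagram
  and $2$ is joined to $4$.  Let $W_6 = \Span{s_1, \dots, s_6}$, with
  longest element $w_0$.  Then $-w_0$ permutes $\alpha_1, \dots, \alpha_6$
  as $(1\,6)(3\,5)$.

  All parabolic subgroups of type $\cA_2$ in $W_8$ are conjugate, since two
  adjacent edges of the diagram form a subdiagram of type $\cA_3$.  So we
  may assume that $Y^{\perp}$ is spanned by $\alpha_8$ and the highest
  root.  This is the plane orthogonal to $\alpha_1, \dots, \alpha_6$.  Then
  $Z_{W_8}(X)$ is a parabolic subgroup of $Z_{W_8}(Y^{\perp}) = W_6$ with
  fixed point space $X$.  After conjugating in $W_6$, we have
  \begin{align*}
    X = \{x \in \R^8 \mid (x, \alpha_j) = 0 \text{ for all } j \in J\}
  \end{align*}
  for some $J \subseteq \{1, \dots, 6\}$, where
  $6 - \size{J} = \dim U > 0$.

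  For $\beta \in \Phi_8$, let
  $S(\beta) = \{j \leq 6 \mid (\beta, \alpha_j) \neq 0\}$.  Every root in
  $X$ lies in $Y^{\perp}$, which says that $J$ meets every non-empty set
  $S(\beta)$.  Consider the following four roots.
  \begin{align*}
    S(\alpha_7) &= \{6\}\text, \\
    S(\alpha_5 + \alpha_6 + \alpha_7) &= \{4, 5\}\text, \\
    S(\alpha_1 + \alpha_2 + 2\alpha_3 + 2\alpha_4 + \alpha_5 + \alpha_6
      + \alpha_7) &= \{3, 5\}\text, \\
    S(\alpha_1 + 2\alpha_2 + 2\alpha_3 + 3\alpha_4 + 2\alpha_5 + \alpha_6)
      &= \{2\}\text.
  \end{align*}
  The images of the first two roots under $w_0$ yield the sets $\{1\}$ and
  $\{3, 4\}$.  So $J$ omits exactly one node, and this node is $3$, $4$ or
  $5$.  Hence $\dim U = 1$, and the subsystem $\Phi_J$ with simple roots
  $\alpha_j$, $j \in J$, has type $\cA_4\cA_1$ or $\cA_2^2\cA_1$.

  Now $\Psi \cup \Phi_P$ is a subsystem of full rank in $\Phi_J$.  A root
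  system of type $\cA_k$ has no proper subsystem of full rank, so
  $\Psi \cup \Phi_P = \Phi_J$.  Thus $\Phi_P = \Phi_J$ if $n = 8$, and
  otherwise $\Phi_P$ arises from $\Phi_J$ by deleting a component $\Psi$ of
  type $\cA_{8-n}$.  If $\Phi_J$ has type $\cA_4\cA_1$, this gives the
  pairs $(\cE_8, \cA_4\cA_1)$ and $(\cE_7, \cA_4)$.

  It remains to exclude $J = \{1, 2, 3, 5, 6\}$.  If $n = 6$, then $P$ has
  type $\cA_2\cA_1$ and $-1 \notin W$, so $N = K$ by Lemma~\ref{la:minus}.
  If $n \geq 7$, then $\Psi \subseteq \{\pm\alpha_2\}$.  The element
  $a = w_0 s_2$ fixes $\alpha_2$ and therefore lies in $W$.  It agrees with
  $w_0$ on $X$.  So it fixes $Y^{\perp}$ and acts as $-1$ on $U$, which is
  spanned by the fourth fundamental weight of $W_6$.  By
  Lemma~\ref{la:criterion}(iii), again $N = K$.
\end{proof}

\begin{proposition}\label{pro:converse}
  If $(W, P)$ has type $(\cE_7, \cA_2\cA_1)$, $(\cE_7, \cA_4)$ or
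  $(\cE_8, \cA_4\cA_1)$, then $\size{D} = 2$ and $A = B = 1$.
\end{proposition}

\begin{proof}
  Since $-1 \in W$, by Lemma~\ref{la:minus} it is enough to show that $Q$
  has type $\cA_3$, $\cA_2$ and $\cA_2$, respectively; then $\dim U = 1$
  by~\eqref{eq:three}.  We use the coordinates of Section~\ref{sec:model}.

  For the first pair, move a root of the factor $\cA_1$ to $e_7 + e_8$.
  The roots of $\Phi$ orthogonal to it form the system $\cD_6$ on the first
  six coordinates.  The factor $\cA_2$ occupies three of these coordinates,
  and $\Phi_Q$ is the system $\cD_3 = \cA_3$ on the other three.

  For the second pair, the subdiagrams of type $\cA_4$ in $\cE_7$ are the
  paths $1342$, $1345$, $3456$, $4567$ and $2456$.  Each is carried to the
  next by the symmetry of a subdiagram of type $\cD_5$ or $\cA_5$.  So all
  parabolic subgroups of type $\cA_4$ are conjugate, and we may take for
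  $P$ the group $\Sym_5$ on the first five coordinates.  The roots in $X$
  are then $\pm(e_7 + e_8)$ and
  $\pm\frac12(e_1 + \dots + e_6 \pm (e_7 + e_8))$, a system of type
  $\cA_2$.

  For the third pair, move a root of the factor $\cA_1$ to $e_7 - e_8$.
  Then the factor $\cA_4$ is a parabolic subgroup of $W(\cE_7)$ with the
  same space $X$.  So $Q$ is as for the second pair.
\end{proof}

\section{Observations}
\label{sec:observations}

We close with two consequences of the arguments above.

\subsection{The Middle Summand.}
In the proof of Proposition~\ref{pro:exceptional}, the determination of
$\dim U$ and of $\Phi_Q$ uses only that $U \neq 0$ and that $Q$ has rank at
least $2$.  In type $\cE_n$ these two conditions therefore force
$\dim U = 1$, with $Q$ of type $\cA_1^2$, $\cA_2$ or $\cA_3$.

\subsection{The Orthogonal Closure of $\overline{PQ}$.}
In~\cite[Section~9.1]{DPR} it is found by inspection that this closure is
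always $W$, and a uniform reason is asked for.  The orthogonal complement
of $\overline{PQ}$ is generated by the reflections in the roots that lie in
its fixed point space $U$.  There are no such roots, because every root in
$X$ lies in $Y^{\perp}$.  So the complement is trivial, and the closure
is~$W$.

\end{document}
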